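\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{defin}[te]{Definition}
\newtheorem{os}[te]{Remark}
\newtheorem{coro}[te]{Corollary}
\newtheorem{lem}[te]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\B}{\mathfrak{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Time-changed $C_0$-semigroups with rough data]{Hitting-times of subordinators, time-changed $C_0$-semigroups and initial data outside the domain of the generator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Subordinator, inverse process, time-changed semigroup, convolution-type derivative, smoothing, L\'evy measure}
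\subjclass[2020]{60G51, 47D06, 45N05}

\begin{abstract}
A $C_0$-semigroup with generator $A$, time-changed by the inverse of a subordinator with Laplace exponent $f$, is known to solve a non-local Cauchy problem for initial data in $\Dom(A)$. We determine how far this restriction can be removed. We find the largest class of data for which the solution lies in $\Dom(A)$ at all positive times for every $f$. It is the whole space exactly when the semigroup is analytic, and bounded analytic semigroups obey the optimal estimate $\|A\T_t\|\le Cf(1/t)$. For an arbitrary semigroup and a driftless subordinator, every datum gives a strong solution if the tail of the L\'evy measure is in $L^{3/2}(0,1)$. Every datum gives a classical solution if the L\'evy density is monotone and $f(\lambda)=O(\lambda/\log\lambda)$. Both thresholds are shown to be sharp, by examples which fail at every positive time.
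\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Random changes of time have been used to solve Cauchy problems since the work of Bochner \cite{bochner}. Let $\sigma(s)$, $s\ge0$, be a possibly killed subordinator with $\E e^{-\lambda\sigma(s)}=e^{-sf(\lambda)}$, where
\begin{equation}\label{bern}
f(\lambda)=a+b\lambda+\int_0^\infty(1-e^{-\lambda x})\,\bar\nu(dx)
\end{equation}
is a Bernstein function. Let $\nu(x)=a+\bar\nu(x,\infty)$ be the tail of the L\'evy measure and $L(t)=\inf\{s\ge0:\sigma(s)>t\}$ the hitting-time of $\sigma$. Given a $C_0$-semigroup $T_s$ with generator $A$ on a complex Banach space $\B$, the time-changed semigroup $\T_tu=\E\,T_{L(t)}u$ is associated with the problem
\begin{equation}\label{problem}
\begin{cases}
{}^f\mathfrak D_t\,q(t)=Aq(t),& t>0,\\ q(0)=u,
\end{cases}
\end{equation}
where ${}^f\mathfrak D_t$ is a convolution-type derivative with kernel $\nu$. For $f(\lambda)=\lambda^\alpha$ this is the fractional Cauchy problem (Bazhlekova \cite{baz00}, Baeumer and Meerschaert \cite{bm}). For more general kernels see Meerschaert and Scheffer \cite{ms} and Kochubei \cite{koch}. The integrated form of \eqref{problem} is covered by the subordination principle of Pr\"uss \cite[Chapter 4]{pruss}.

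The main result of Toaldo \cite[Theorem 5.1]{toaldo} states that $\T_tu$ solves \eqref{problem} when $u\in\Dom(A)$, the semigroup is contractive, and $\bar\nu$ is infinite with absolutely continuous tail. Chen \cite[Theorem 2.3]{chen} removed the absolute continuity, allowed bounded semigroups and proved uniqueness. For exponentially bounded semigroups see Bio\v ci\'c and Toaldo \cite{bt}. All three results require $u\in\Dom(A)$.

Other data have been reached under additional structure. For symmetric semigroups on $L^2$ there are weak solutions (Chen, Kim, Kumagai and Wang \cite{ckkw}), and in that case the spectral theorem reduces bounds for $A\T_t$ to estimates of scalar relaxation functions, such as those of Vergara and Zacher \cite{vz}. In Banach spaces, smoothing is obtained by complex inversion, under sectoriality or regularity assumptions on the transform of the kernel (\cite[Chapters 2 and 3]{pruss}, \cite{baz00,baz15}). Local smoothness of the density of $L(t)$ is studied by Ascione, Savov and Toaldo \cite{ast}. The parallel questions for Bochner subordination are treated by Carasso and Kato \cite{ck} and Gomilko and Tomilov \cite{gt}.

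Here we ask for which $u$ the function $\T_tu$ lies in $\Dom(A)$ and solves \eqref{problem}. We give three answers, each with a converse.

First, let $f$ be arbitrary. In Theorem \ref{main} we show that $\Dom(A)$ can be replaced by
\begin{equation}\label{BA}
\B_A=\Big\{u\in\B:\ T_su\in\Dom(A)\text{ for all }s>0,\ \sup_{0<s\le1}s\|AT_su\|<\infty\Big\},
\end{equation}
and that no other $u$ satisfies $\T_1u\in\Dom(A)$ for every $f$. For bounded analytic semigroups we obtain $\|A\T_t\|\le Cf(1/t)$ with $C$ independent of $f$ and $t$. This order is attained for every $f$ and every $t$.

Second, let the semigroup be arbitrary. We then take $b=0$, since $f(\lambda)=\lambda$ gives $\T_t=T_t$. Theorem \ref{th32} shows that, for $0\le\theta<1$, the equation holds at almost every time if
\[
\|T_hu-u\|=O(h^\theta)\quad\text{and}\quad\int_0^1\nu(x)^{(3-\theta)/2}\,dx<\infty .
\]
For $\theta=0$ this covers \emph{every} $u\in\B$. At the formal endpoint $\theta=1$ the integral is always finite, in agreement with \cite{toaldo,chen}. By Theorem \ref{sharp32} the power $(3-\theta)/2$ cannot be replaced by any function of smaller order, even for smooth L\'evy densities and the translation group on $L^2(\R)$.

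Third, if the L\'evy density is non-increasing, the threshold moves to $f(\lambda)=O(\lambda/\log\lambda)$. The equation then holds at every positive time, for every semigroup and every datum (Theorem \ref{thlog}). This threshold is sharp even among complete Bernstein functions (Theorem \ref{sharplog}).

The last two conditions are optimal as growth conditions. They are not necessary for an individual $f$. For a given $f$ and $t$, smoothing for all contraction semigroups is equivalent to $L(t)$ having a density of bounded variation (Lemma \ref{lemBV}).

\subsection*{List of symbols}
\begin{itemize}
\item $\widetilde w$ is the Laplace transform of $w$, and $\widehat u(\xi)=\int e^{i\xi x}u(x)\,dx$.
\item $\mu_s$ is the law of $\sigma(s)$ on $[0,\infty)$, and $l_t$ is the law of $L(t)$.
\item $M\ge1$ and $\omega\ge0$ are constants such that $\|T_s\|\le Me^{\omega s}$.
\item $m(t)=b+\int_0^t\nu(x)\,dx$ and $\kappa(dx)=b\,\delta_0(dx)+x\,\bar\nu(dx)$.
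\item The translation group is $T_su(x)=u(x-s)$. On $L^2(\R)$ its generator has domain $H^1(\R)$.
\item $C$ and $c$ are positive constants which may change from line to line.
\end{itemize}

\section{Convolution-type derivatives and hitting-times}

\emph{Throughout the paper $f$ is unbounded}, that is, $b>0$ or $\bar\nu(0,\infty)=\infty$. This excludes only compound Poisson processes, for which $L(0)>0$ and the initial condition fails in general. Thus $\sigma$ is strictly increasing up to its lifetime, $L$ is continuous, $L(0)=0$, and $L(t)>0$ for $t>0$. Moreover
\begin{equation}\label{tail}
\Pr\{L(t)>s\}=\Pr\{\sigma(s)<t\}\le e^{\lambda t-sf(\lambda)},\qquad\lambda>0.
\end{equation}
Hence $L(t)$ has exponential moments of all orders. It follows that $\T_t$ is bounded and strongly continuous, and that $A\T_tu=\T_tAu$ for $u\in\Dom(A)$. The equality in \eqref{tail} also gives
\begin{equation}\label{lap}
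\int_0^\infty e^{-\lambda t}\,\E\psi(L(t))\,dt=\frac{f(\lambda)}{\lambda}\int_0^\infty e^{-sf(\lambda)}\psi(s)\,ds
\end{equation}
whenever the right-hand side converges absolutely. Finally, since $1\wedge y\le2(1-e^{-y})$,
\begin{equation}\label{mbound}
\kappa[0,t]\le m(t)\le 2t\,f(1/t).
\end{equation}

For a continuous $q:[0,\infty)\to\B$ we put
\[
Jq(t)=b\,\big(q(t)-q(0)\big)+\int_0^t\big(q(t-x)-q(0)\big)\nu(x)\,dx,\qquad {}^f\mathfrak D_t\,q=\frac{d}{dt}Jq .
\]
This is the form of the derivative used in \cite{koch,chen}. For absolutely continuous $q$ it agrees almost everywhere with the operator $bq'+\nu*q'$ of \cite{toaldo}.

\subsection{An integration by parts formula}
Formula \eqref{ibp} below is a counterpart, for hitting-times, of the classical identity $x\,\mu_s(dx)=s\,(\kappa*\mu_s)(dx)$ for infinitely divisible laws on the half-line (see Sato \cite{sato}). Both come from differentiating a Laplace transform.

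\begin{lem}\label{lemibp}
Let $\phi\in C^1([0,\infty);\B)$ have an exponentially bounded derivative, and let $q(t)=\E\phi(L(t))$. For every $t>0$,
\begin{equation}\label{integrated}
\int_0^t\E\phi'(L(r))\,dr=Jq(t)
\end{equation}
and
\begin{align}
t\,\E\phi'(L(t))={}&\int_{(0,t]}\big(q(t-x)-q(0)\big)\big(\nu(x)\,dx-x\,\bar\nu(dx)\big)\notag\\
&+\int_{[0,t]}\E\big[L(t-x)\,\phi'(L(t-x))\big]\,\kappa(dx).\label{ibp}
\end{align}
\end{lem}

\begin{proof}
Let $g(\lambda)=f(\lambda)/\lambda=b+\widetilde\nu(\lambda)$, and let $\Psi$ be the Laplace transform of $\phi'$. By \eqref{lap}, for large $\lambda$ the functions
\[
\E\phi'(L(t)),\qquad q(t)-q(0),\qquad \E[L(t)\phi'(L(t))]
\]
have transforms $g\,\Psi(f)$, $\Psi(f)/\lambda$ and $-g\,\Psi'(f)$ respectively. So both sides of \eqref{integrated} have transform $g\,\Psi(f)/\lambda$. Since $-g'=(g-f')/\lambda$, the left-hand side of \eqref{ibp} has transform
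\[
-\frac{d}{d\lambda}\big(g\,\Psi(f)\big)=(g-f')\,\frac{\Psi(f)}{\lambda}+f'\cdot\big(-g\,\Psi'(f)\big).
\]
This is the transform of the right-hand side, because $f'=\widetilde\kappa$. The three functions above are continuous and the last two vanish at $t=0$. Hence all terms in \eqref{integrated} and \eqref{ibp} are continuous in $t$, and the identities hold everywhere.
\end{proof}

\subsection{Strong and classical solutions}

\begin{defin}
A continuous $q:[0,\infty)\to\B$ with $q(0)=u$ is a \emph{strong solution} of \eqref{problem} if $q(t)\in\Dom(A)$ for almost every $t$, $Aq$ is locally integrable on $(0,\infty)$, and
\[
Jq(t)-Jq(r)=\int_r^tAq(y)\,dy,\qquad 0<r<t.
\]
It is a \emph{classical solution} if, in addition, $Aq$ is defined and continuous on all of $(0,\infty)$.
\end{defin}

A strong solution satisfies ${}^f\mathfrak D_tq=Aq$ almost everywhere, and at every continuity point of $Aq$. The next lemma belongs to the theory of \cite{pruss}; we include the short proof.

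\begin{lem}\label{lemmild}
Let $u\in\B$. Every strong solution of \eqref{problem} equals $\T_tu$. Conversely, if $A\T_tu$ is defined almost everywhere and is locally integrable on $(0,\infty)$, then $\T_tu$ is a strong solution.
\end{lem}

\begin{proof}
The function $q(t)=\T_tu$ satisfies
\begin{equation}\label{mild}
A\int_0^tq(r)\,dr=Jq(t),\qquad t\ge0 .
\end{equation}
For $u\in\Dom(A)$ this is \eqref{integrated}, and it extends to all $u$ because $A$ is closed and densely defined. The second assertion follows.

By closedness every strong solution also satisfies \eqref{mild}. Let $v$ be its difference from $\T_tu$, and let $K=b\,\delta_0+\nu(x)\,dx$. Then $A(1*v)=K*v$, while $A(1*\T)=K*(\T-I)$. Computing $A(1*\T*v)$ in two ways gives $K*\T*v=K*\T*v-K*1*v$, so $K*1*v=0$. Convolve with the renewal measure $\int_0^\infty\mu_s\,ds$, whose transform is $1/f$. We get $1*1*v=0$, hence $v=0$.
\end{proof}

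For $t>0$ and $\omega\ge0$ define
\[
V_\omega(t)=\sup\big\{|\E\phi'(L(t))|:\ \phi\in C^1_c(\R),\ |\phi(s)|\le e^{\omega s}\big\}.
\]
This function is lower semicontinuous in $t$. When it is finite, the distributional derivative $Dl_t$ is a measure on $[0,\infty)$ and $V_\omega(t)=\int e^{\omega s}|Dl_t|(ds)$. In particular $V_0(t)<\infty$ means that $L(t)$ has a density of bounded variation. As in \cite{ck}, translations on $L^1$ are the extremal case.

\begin{lem}\label{lemBV}
Let $t>0$.
\begin{enumerate}
\item If $V_\omega(t)<\infty$, then $\T_t\B\subset\Dom(A)$ and $\|A\T_t\|\le MV_\omega(t)$.
\item Let $T_s$ be the translation group on $L^1(\R,e^{\omega x}dx)$, and let $v_n$ be smooth probability densities supported in $(-1/n,0)$. Then $\|v_n\|\le1$ and $V_\omega(t)\le\liminf_n\|A\T_tv_n\|$. In particular, $\T_t\B\subset\Dom(A)$ implies $V_\omega(t)<\infty$.
\end{enumerate}
\end{lem}

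\begin{proof}
(1) For $u\in\Dom(A)$, integration by parts gives $A\T_tu=-\int T_su\,Dl_t(ds)$, whose norm is at most $MV_\omega(t)\|u\|$. Now use that $A$ is closed and densely defined.

(2) We have $\E\phi'(L(t))=\lim_n\int\phi'\,(l_t*v_n)\,dx=\lim_n\int\phi\,A\T_tv_n\,dx$. This gives the inequality, and the last claim follows from the closed graph theorem.
\end{proof}

\section{On the initial data admissible for every Bernstein function}

The space $\B_A$ of \eqref{BA} contains $\Dom(A)$. For $u\in\B_A$ we set
\[
\Theta_u(r)=2\sup_{0<s\le r}\|T_su-u\|+\sup_{0<s\le r}s\|AT_su\|.
\]
This function is exponentially bounded, since $AT_su=T_{s-1}AT_1u$ for $s\ge1$.

\begin{te}\label{main}
Let $T_s$ be a $C_0$-semigroup and $u\in\B$. The following are equivalent.
\begin{enumerate}
\item $u\in\B_A$.
\item $\T_tu\in\Dom(A)$ for every unbounded Bernstein function and every $t>0$.
\item $\T_1u\in\Dom(A)$ for every unbounded Bernstein function.
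\end{enumerate}
In this case $\T_tu$ is the unique strong solution of \eqref{problem}, and
\begin{equation}\label{mainbound}
\|A\T_tu\|\le2f(1/t)\,\E\,\Theta_u(L(t)),\qquad t>0 .
\end{equation}
The equation holds at every $t>0$ which is not an atom of $\bar\nu$. The solution is classical if $\bar\nu$ has no atoms, or if $sAT_su\to0$ as $s\to0$.
\end{te}

\begin{proof}
Assume (1). Put $w(r)=\E[L(r)AT_{L(r)}u]$ for $r>0$ and $w(r)=0$ for $r\le0$. The function $w$ is locally bounded and continuous off $0$. It is also continuous at $0$ if $sAT_su\to0$. Define
\[
Z(t)=\int_{(0,t]}(\T_{t-x}u-u)\big(\nu(x)\,dx-x\,\bar\nu(dx)\big)+\int_{[0,t]}w(t-x)\,\kappa(dx).
\]
Formula \eqref{ibp} with $\phi(s)=T_{s+\eps}u$ reads $tAT_\eps\T_tu=T_\eps Z(t)$. Let $\eps\to0$. Since $A$ is closed, $\T_tu\in\Dom(A)$ and $tA\T_tu=Z(t)$. This proves (2).

The two measures in $Z(t)$ have total variation at most $2m(t)$ and $m(t)$. As $L$ and $\Theta_u$ are non-decreasing, \eqref{mbound} gives \eqref{mainbound}. By dominated convergence $Z$ is continuous at $t>0$ if $\bar\nu\{t\}=0$ or if $w$ is continuous at $0$. The assertions on \eqref{problem} now follow from Lemma \ref{lemmild}.

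Clearly (2) implies (3). Assume (3). The choice $f(\lambda)=\lambda/s$ shows that $T_su\in\Dom(A)$ for all $s>0$. Let $(s_k)$ be any sequence in $(0,1/2)$, let $c_k\ge0$ with $\sum c_k=1$, and take
\[
f(\lambda)=\lambda+\sum_kc_k\big(1-e^{-\lambda(1-s_k)}\big).
\]
Any two jumps add up to more than $1$. Therefore
\[
\Pr\{L(1)>s\}=e^{-s}\Big(\one_{s<1}+s\sum_kc_k\one_{s<s_k}\Big),
\]
and so
\[
l_1(ds)=e^{-1}\delta_1(ds)+h(s)\,ds+\sum_kc_ks_ke^{-s_k}\delta_{s_k}(ds),
\]
where $h(s)=e^{-s}\big(\one_{s<1}+(s-1)\sum_kc_k\one_{s<s_k}\big)$. The function $h$ has compact support and bounded variation. Hence $\int h(s)T_su\,ds\in\Dom(A)$, as in Lemma \ref{lemBV}(1). It follows that
\[
Q(c):=\sum_kc_ks_ke^{-s_k}T_{s_k}u\in\Dom(A).
\]
By linearity this holds for all $c\in\ell^1$. The operator $AQ:\ell^1\to\B$ is closed and everywhere defined, hence bounded. Thus $\sup_ks_k\|AT_{s_k}u\|<\infty$. Since $(s_k)$ was arbitrary, (1) follows.
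\end{proof}

\begin{coro}\label{analytic}
The semigroup $T_s$ is analytic if and only if $\T_1\B\subset\Dom(A)$ for every unbounded Bernstein function. In this case $\T_tu$ is the unique classical solution of \eqref{problem} for every such $f$ and every $u\in\B$. If $\|T_s\|\le M$ and $s\|AT_s\|\le M_1$ for all $s>0$, then
\begin{equation}\label{anbound}
\|A\T_t\|\le(4M+4+2M_1)\,f(1/t),\qquad t>0.
\end{equation}
For the heat semigroup on $L^2(\R^d)$ we have $\|A\T_t\|\ge e^{-2}f(1/t)$ for all $f$ and $t$.
\end{coro}

\begin{proof}
By the uniform boundedness principle, $\B_A=\B$ if and only if $T_s\B\subset\Dom(A)$ for $s>0$ and $\sup_{0<s\le1}s\|AT_s\|<\infty$. This is the standard characterization of analyticity (\cite[Theorem II.4.6]{en}, after rescaling). In that case $sAT_su\to0$ for every $u$, by the density of $\Dom(A)$. The first three claims therefore follow from Theorem \ref{main}.

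For the heat semigroup, Jensen's inequality gives
\[
\|A\T_t\|=\sup_{z>0}z\,\E e^{-zL(t)}\ge\frac1{e\,\E L(t)},
\]
and $\E L(t)\le e/f(1/t)$ by \eqref{tail}.
\end{proof}

\section{Arbitrary $C_0$-semigroups and the exponent $3/2$}

In this section the semigroup need not have any smoothing effect, and no regularity is assumed on $\bar\nu$.

\begin{te}\label{th32}
Let $b=0$, $0\le\theta<1$, $p=(3-\theta)/2$, and assume that $\int_0^1\nu(x)^p\,dx<\infty$. Let $T_s$ be any $C_0$-semigroup.
\begin{enumerate}
\item If $\|T_hu-u\|=O(h^\theta)$ as $h\to0$, then $\T_tu$ is the unique strong solution of \eqref{problem}, and $\int_0^\tau\|A\T_tu\|\,dt<\infty$ for all $\tau>0$.
\item If $\theta=0$, then $\int_0^\tau V_\omega(t)\,dt<\infty$ for all $\omega\ge0$ and $\tau>0$. Thus $\T_t\B\subset\Dom(A)$ for all $t$ outside a null set which depends only on $f$.
\end{enumerate}
\end{te}

\begin{proof}
Fix $\lambda>0$ with $f(\lambda)>2\omega$, and write $\|w\|_\lambda=\int_0^\infty e^{-\lambda t}\|w(t)\|\,dt$. For $z\ge\lambda$ let
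\[
R(z)=(f(z)-A)^{-1}=\int_0^\infty e^{-sf(z)}T_s\,ds .
\]

\emph{Step 1: ranking the jumps.}
Let $x(r)=\inf\{x>0:\nu(x)\le r\}\in(0,\infty]$, so that $x(r)>y$ if and only if $r<\nu(y)$. We can realize the subordinator as $\sigma(s)=\sum_{s_i\le s}x(r_i)$, where $(s_i,r_i)$ is a Poisson process of unit intensity on $(0,\infty)^2$. Put $F_{-1}=0$ and, for $n\ge0$,
\[
F_n(z)=\int_0^{2^n}(1-e^{-zx(r)})\,dr,\qquad f_n=F_n-F_{n-1}.
\]
Then $f=\sum f_n$ and $f_n(z)/z=\widetilde\nu_n(z)$, where $\nu_0=\nu\wedge1$ and $\nu_n=(\nu\wedge2^n)-(\nu\wedge2^{n-1})$ for $n\ge1$. Let $c_n=\|\nu_n\|_\lambda$. For $n\ge1$ we have $2^n<2\nu$ wherever $\nu_n\neq0$. Hence $\sum_n2^{n(p-1)}\nu_n\le\nu+2^{p-1}\nu^p$, and
\begin{equation}\label{cn}
\sum_{n\ge0}2^{n(1-\theta)/2}c_n<\infty .
\end{equation}

\emph{Step 2: a square-root cancellation.}
Let $N_n(s)$ be the number of points in $(0,s]\times(0,2^n]$. Consider the signed measure
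\[
\mu_{n,s}(dy)=\E\big[2^n-N_n(s)/s;\ \sigma(s)\in dy\big],\qquad y\in[0,\infty).
\]
The Mecke formula for Poisson processes gives
\[
\E\big[N_n(s)e^{-z\sigma(s)}\big]=s\big(2^n-F_n(z)\big)e^{-sf(z)},
\]
so $\widetilde\mu_{n,s}=F_ne^{-sf}$. Since $N_n(s)$ has mean and variance $2^ns$, the Cauchy--Schwarz inequality gives
\[
\int e^{-\lambda y}|\mu_{n,s}|(dy)\le2^{n/2}s^{-1/2}e^{-sf(2\lambda)/2}.
\]
Let $v\in\B$, and let $h$ be a scalar function with $\|h\|_\lambda<\infty$. Then $\widetilde h\,F_nRv$ is the transform of $W(t)=\int_0^\infty(h*\mu_{n,s})(t)\,T_sv\,ds$. As $f(2\lambda)/2>\omega$,
\begin{equation}\label{W}
\|W\|_\lambda\le C\,2^{n/2}\|h\|_\lambda\|v\| .
\end{equation}
In the same way, with $\mu_s$ in place of $\mu_{n,s}$, $\widetilde h\,Rv$ is the transform of a function of norm at most $C\|h\|_\lambda\|v\|$.

\emph{Step 3: an estimate on $\Dom(A)$.}
Let $v\in\Dom(A)$ and $j\ge0$. We use $RAv=fRv-v$ and $F_j^2=\sum_{n\le j}f_n(F_n+F_{n-1})$. By \eqref{lap}, the transform of $A\T_tv$ is
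\[
\frac fzRAv=\frac{f-F_j}{z}RAv-\frac{F_j}{z}v+\frac{f-F_j}{z}F_jRv+\sum_{n=0}^j\frac{f_n}{z}(F_n+F_{n-1})Rv .
\]
By Step 2, the four terms are transforms of functions whose norms are at most a constant times
\[
\|Av\|\sum_{n>j}c_n,\qquad\|v\|\sum_{n\le j}c_n,\qquad2^{j/2}\|v\|\sum_{n>j}c_n,\qquad\|v\|\sum_{n\le j}2^{n/2}c_n .
\]
Uniqueness of the Laplace transform yields, with $C$ independent of $j$ and $v$,
\begin{equation}\label{key}
\|A\T v\|_\lambda\le C\big(\|v\|+2^{-j/2}\|Av\|\big)\sum_{n\ge0}2^{(n\wedge j)/2}c_n .
\end{equation}

\emph{Step 4: conclusion.}
Let $\theta=0$. Letting $j\to\infty$ in \eqref{key} and using \eqref{cn}, we get $\|A\T v\|_\lambda\le C\|v\|$ on $\Dom(A)$. Apply this to the semigroup of Lemma \ref{lemBV}(2). Fatou's lemma gives $\|V_\omega\|_\lambda<\infty$. Both assertions now follow from Lemmas \ref{lemBV}(1) and \ref{lemmild}.

Let $0<\theta<1$. Put $u_j=2^{j/2}\int_0^{2^{-j/2}}T_su\,ds$. Then $\|u_j-u\|\le C2^{-j\theta/2}$ and $\|Au_j\|\le C2^{j(1-\theta)/2}$. With $v_0=u_0$ and $v_j=u_j-u_{j-1}$ we have $u=\sum v_j$. By \eqref{key} and \eqref{cn},
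\[
\sum_j\|A\T v_j\|_\lambda\le C\sum_nc_n\sum_j2^{-j\theta/2}2^{(n\wedge j)/2}\le C\sum_n2^{n(1-\theta)/2}c_n<\infty .
\]
So $\sum_jA\T_tv_j$ converges absolutely for almost every $t$. Since $A$ is closed, $\T_tu\in\Dom(A)$ for these $t$, and $\|A\T u\|_\lambda<\infty$. Lemma \ref{lemmild} completes the proof.
\end{proof}

\begin{os}\normalfont
By Minkowski's inequality, $\int_0^1x^{1/p}\,\bar\nu(dx)<\infty$ implies $\nu\in L^p(0,1)$. Thus every datum is admissible for driftless subordinators with Blumenthal--Getoor index less than $2/3$.
\end{os}

\begin{os}\normalfont
The null set cannot be removed, however slowly $\nu$ blows up at $0$. Let $\sigma=\sum_{j\ge1}x_jN_j$, where the $N_j$ are independent Poisson processes of rates $a_j=2^{3^j}$. Let the $x_j$ decrease as fast as we please, subject to $D_k:=\sum_{j>k}a_jx_j<x_k$, and take $t=\sum_ja_jx_j$.

Let $k$ be large and $a_k^{-1/2}\le1-s\le2a_k^{-1/2}$. Stirling's formula gives $\Pr\{N_j(s)=a_j\}\ge ca_j^{-1/2}$ for $j\le k$. Chebyshev's inequality gives $\Pr\{\sum_{j>k}x_jN_j(s)\ge D_k\}\le a_k/a_{k+1}\le1/2$. Hence
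\[
\Pr\{0<t-\sigma(s)<x_k\}\ge\tfrac12c^k(a_1\cdots a_k)^{-1/2}\ge\tfrac12c^ka_k^{-3/4}.
\]
The density of $L(t)$ is $\E[\nu(t-\sigma(s));\sigma(s)<t]$ by \cite[Theorem 3.1]{ms}. For these $s$ it is at least $\frac12c^ka_k^{1/4}$. So it is essentially unbounded, and $V_0(t)=\infty$.
\end{os}

\subsection{Optimality of the exponent}
We start from a lacunary atomic L\'evy measure, a classical source of irregular infinitely divisible laws (see \cite{sato}), and then replace its atoms by narrow smooth bumps. Such a replacement is also used by Sun \cite{sun}, for a different problem.

\begin{te}\label{sharp32}
Let $0\le\theta<1$ and $p=(3-\theta)/2$. Let $\Phi:[0,\infty)\to[0,\infty)$ be non-decreasing with $\Phi(r)=o(r^p)$ as $r\to\infty$, and let $T_s$ be the translation group on $L^2(\R)$. There exist a subordinator with $a=b=0$ and a function $u\in H^\theta(\R)$ such that
\begin{enumerate}
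\item $\bar\nu$ is infinite, has a $C^\infty$ density on $(0,\infty)$, and $\int_0^1\Phi(\nu(x))\,dx<\infty$;
\item $\|T_hu-u\|=O(h^\theta)$, but $\T_tu\notin\Dom(A)$ for every $t>0$.
\end{enumerate}
\end{te}

\begin{proof}
\emph{Step 1: the atomic measure.}
Let $\beta=1/p\in[2/3,1)$. Since $(1-\beta/2)^2>1-\beta$, there is $\gamma$ such that
\begin{equation}\label{gamma}
\gamma(1-\beta/2)>1,\qquad\delta:=1-\beta/2-\gamma(1-\beta)>0 .
\end{equation}
Let $\Phi^*(r)=\sup_{y\ge r}\Phi(y)/y^p$. Choose a set $\mathcal K=\{k_1<k_2<\cdots\}$ of positive integers with $\sum_nn\,\Phi^*(k_n)<\infty$. Put $B_{k_n}=n$, and $B_k=2^{-k}$ for $k\notin\mathcal K$. Define
\[
x_k=2^{-\lfloor\gamma^k\rfloor},\qquad a_k=(B_k/x_k)^\beta,\qquad f_0(z)=\sum_{k\ge1}a_k(1-e^{-zx_k}),
\]
and $S_k=a_1+\dots+a_k$. Since $2^{-k}\le B_k\le k$, we have $a_k=x_k^{-\beta+o(1)}$. Also $x_k=x_{k-1}^{\gamma+o(1)}$. In particular
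\[
S_k\sim a_k,\qquad\sum_{j\ge k}a_jx_j\sim a_kx_k,\qquad\sum_{j\ge k}a_jx_j^2\sim a_kx_k^2 .
\]
The tail of $\sum a_k\delta_{x_k}$ equals $S_k$ on $[x_{k+1},x_k)$. For large $k$ we have $x_k\Phi(S_k)\le2^pB_k\Phi^*(k)$, which is summable. So the integral in (1) is finite for this tail, and for every smaller one.

\emph{Step 2: growth of $f_0$.}
We claim that, for some $\eps>0$,
\begin{equation}\label{growth}
1+|f_0(z)|\ge c|z|^\eps,\qquad\Re z=1 .
\end{equation}
Let $y$ be large, and choose $k$ with $1/x_{k-1}\le y<1/x_k$. Write $f_0(iy)=P+Q$, where $P$ collects the terms with index less than $k$, and let $F=|f_0(iy)|$. We have $\Im Q\ge a_kx_ky/2$. By the Cauchy--Schwarz inequality, $|P|^2\le2S_{k-1}\Re P\le2S_{k-1}F$. Thus $a_kx_ky/2\le F+\sqrt{2S_{k-1}F}$, and
\[
F+\sqrt{2F}\ge\frac{a_kx_k}{2x_{k-1}\sqrt{S_{k-1}}}=x_{k-1}^{-\delta+o(1)}\ge y^{\delta/\gamma+o(1)} .
\]
Since $|f_0(1+iy)-f_0(iy)|\le f_0(1)$ and $f_0(\bar z)=\overline{f_0(z)}$, \eqref{growth} follows.

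\emph{Step 3: almost periods of $f_0$.}
From now on $k\to\infty$ in $\mathcal K$. By \eqref{gamma},
\[
\frac{x_{k-1}}{x_k\sqrt{a_kB_k}}=x_{k-1}^{1-\gamma(1-\beta/2)+o(1)}\to\infty .
\]
So there are integer multiples $y_k$ of $2\pi/x_{k-1}$ with $y_k\sim1/(x_k\sqrt{a_kB_k})$. They satisfy $e^{-iy_kx_j}=1$ for all $j<k$, and $y_kx_k\to0$. Write $f_0(iy_k)=\eta_k+i\xi_k$. Then
\[
0\le\eta_k\le\frac{y_k^2}2\sum_{j\ge k}a_jx_j^2\sim\frac1{2B_k}\to0,\qquad\xi_k\sim a_kx_ky_k\sim\sqrt{a_k/B_k}\to\infty .
\]
Since $a_k^px_k=B_k$,
\begin{equation}\label{blow}
\xi_k^{2-\theta}/y_k\sim B_k^{(1+\theta)/2}\to\infty .
\end{equation}
For $\Re z=1$ we have
\[
f_0(z)+f_0(iy_k)-f_0(z+iy_k)=\sum_ja_j(1-e^{-zx_j})(1-e^{-iy_kx_j}).
\]
The Cauchy--Schwarz inequality and $|1-w|^2\le2\Re(1-w)$, valid for $|w|\le1$, give
\begin{equation}\label{period}
|f_0(z+iy_k)-i\xi_k-f_0(z)|\le\eta_k+2\sqrt{\eta_k|f_0(z)|}.
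\end{equation}

\emph{Step 4: large Fourier coefficients at every time.}
Fix $n\ge1$. For each $j\le n$ replace $\delta_{x_j}$ by a smooth probability density supported in $[x_j-w_j,x_j]$, where $0<w_j\le x_j/2$. Let $f_n$, $\sigma_n$ and $L_n$ be the resulting exponent, subordinator and hitting-time. Note that $|f_n-f_0|\le2S_n$ on $\Re z=1$. Fix an integer $N\ge4$ with $(N-1)\eps>2$, and set
\[
\chi(s)=\frac{s^{N-1}e^{-s}}{(N-1)!},\qquad H_n(t,\xi)=\E\big[\chi(L_n(t))e^{i\xi L_n(t)}\big].
\]
By \eqref{lap}, analytic continuation and Laplace inversion,
\begin{equation}\label{inv}
H_n(t,\xi)=\frac1{2\pi i}\int_{\Re z=1}e^{zt}\,\frac{f_n(z)}{z}\,\frac{dz}{(1+f_n(z)-i\xi)^N}.
\end{equation}
The integral converges absolutely by \eqref{growth}, as $f_n(z)/z$ is bounded. Both sides are continuous in $t$, so \eqref{inv} holds for every $t>0$.

Put $G_k(z)=f_n(z+iy_k)-i\xi_k$. By \eqref{period} and the Riemann--Lebesgue lemma,
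\[
G_k(z)\to G(z):=S_n+\sum_{j>n}a_j(1-e^{-zx_j}).
\]
Moreover $\Re G_k\ge0$, and $|G_k-f_0|\le C+|f_0|/2$ by \eqref{period}. Hence $|1+G_k(z)|\ge c|z|^\eps$ uniformly in $k$. Replacing $z$ by $z+iy_k$ in \eqref{inv} gives
\[
\frac{y_k}{\xi_k}e^{-iy_kt}H_n(t,\xi_k)=\frac1{2\pi i}\int_{\Re z=1}e^{zt}\Big(1+\frac{G_k(z)}{i\xi_k}\Big)\frac{iy_k}{z+iy_k}\,\frac{dz}{(1+G_k(z))^N}.
\]
Since $|y_k/(z+iy_k)|\le1+|z|$, the integrand is bounded by $Ce^t|z|^{1-(N-1)\eps}$. Therefore the left-hand side converges, locally uniformly in $t$, to
\[
\rho(t)=\frac1{2\pi i}\int_{\Re z=1}\frac{e^{zt}\,dz}{(1+G(z))^N}.
\]

We show that $\rho(t)>0$ for all $t>0$. The function $(1+G)^{-1}$ is the transform of the $1$-potential measure $U$ of the killed driftless subordinator with exponent $G$. This measure charges every open subinterval of $(0,\infty)$. Indeed, take $j$ large and a time $s\in(0,1]$. With positive probability there is no killing and no jump larger than $x_j$ before $s$, the number of jumps of size $x_j$ has any prescribed value, and the smaller jumps add up to at most $2\sum_{i>j}a_ix_i$.

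Since $(1+G)^{1-N}$ is integrable on $\Re z=1$, the measure $U^{*(N-1)}$ has a continuous density $\rho_1\ge0$ on $\R$, and $\rho=\rho_1*U$. As $U^{*(N-1)}$ charges $(0,t)$, we have $\rho_1>0$ on some open interval $I\subset(0,t)$. Since $U(t-I)>0$, we get $\rho(t)>0$. In view of \eqref{blow},
\begin{equation}\label{large}
\xi_k^{1-\theta}|H_n(t,\xi_k)|\to\infty\quad\text{uniformly on compact subsets of }(0,\infty).
\end{equation}

\emph{Step 5: smoothing all the atoms.}
We choose $w_1,\zeta_1,w_2,\zeta_2,\dots$ in this order, with $\zeta_j\ge1$, so that for every $n$
\begin{equation}\label{induct}
\min_{1/j\le t\le j}\zeta_j^{1-\theta}|H_n(t,\zeta_j)|>4^j,\qquad j=1,\dots,n.
\end{equation}
Once $w_1,\dots,w_n$ are fixed, \eqref{large} provides $\zeta_n$. As $w_{n+1}\to0$ we have $f_{n+1}\to f_n$ pointwise, with $|f_{n+1}-f_n|\le2a_{n+1}$. By dominated convergence in \eqref{inv}, the $n$ inequalities \eqref{induct} remain true for $H_{n+1}$ if $w_{n+1}$ is small enough.

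Let $\sigma$ be the subordinator in which all the atoms have been replaced. Its tail is at most that of Step 1, so (1) holds. We can couple the processes by shortening the jumps of the subordinator with exponent $f_0$. Then $\sigma_n\to\sigma$ locally uniformly, almost surely. Since $\sigma$ is strictly increasing, $L_n(t)\to L(t)$. Hence $H(t,\xi)=\E[\chi(L(t))e^{i\xi L(t)}]$ satisfies
\begin{equation}\label{final}
\zeta_j^{1-\theta}|H(t,\zeta_j)|\ge4^j,\qquad1/j\le t\le j .
\end{equation}

\emph{Step 6: the initial datum.}
Define $u$ by
\[
\widehat u(\xi)=\sum_{j\ge1}2^{-j}\zeta_j^{-\theta}(1+|\xi-\zeta_j|)^{-2}.
\]
Since $|\xi|^\theta\le\zeta_j^\theta(1+|\xi-\zeta_j|)$, we have $u\in H^\theta(\R)$, and so $\|T_hu-u\|=O(h^\theta)$. Suppose that $\T_tu=l_t*u\in H^1(\R)$ for some $t>0$. Then $g(\xi)=(1+|\xi|)\,|\widehat l_t(\xi)|\,\widehat u(\xi)$ belongs to $L^2(\R)$. Fourier inversion for $\chi$ gives
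\[
H(t,\zeta_j)=\frac1{2\pi}\int_\R\widehat l_t(\zeta_j+y)\,(1+iy)^{-N}dy .
\]
Using $\zeta_j\le(1+|\zeta_j+y|)(1+|y|)$ and $N\ge4$, we obtain
\[
2^{-j}\zeta_j^{1-\theta}|H(t,\zeta_j)|\le C\int_\R g(\zeta_j+y)(1+|y|)^{3-N}dy\le C\|g\|_{L^2}.
\]
For large $j$ this contradicts \eqref{final}.
\end{proof}

\section{Monotone L\'evy densities and the threshold $\lambda/\log\lambda$}

The previous example relies on jumps that nearly lie on a lattice. Monotonicity of the L\'evy density rules this out. Much larger tails are then allowed, and there are no exceptional times.

\begin{te}\label{thlog}
Let $b=0$ and $\bar\nu(dx)=\pi(x)\,dx$ with $\pi$ non-increasing. Assume that $f(\lambda)=O(\lambda/\log\lambda)$ as $\lambda\to\infty$. Then $V_\omega$ is locally bounded on $(0,\infty)$ for every $\omega\ge0$. For every $C_0$-semigroup and every $u\in\B$, $\T_tu$ is the unique classical solution of \eqref{problem}.
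\end{te}

\begin{proof}
Fix $0<t_0<\tau$. The constants below depend only on $f$, $t_0$ and $\tau$. By \eqref{mbound}, $m(x)\le C/\log(1/x)$ for small $x$. So there is $C_0$ such that, for every integer $S\ge1$, the number $\eps=e^{-C_0S}$ satisfies
\[
\eps\le t_0/4,\qquad S\,m(\eps)\le t_0/4 .
\]
For $n\ge0$ put $\eps_n=\eps/(n+1)^2$ and $t_{n+1}=t_n-\eps_n$. Then $t_n\ge t_0/2$ for all $n$.

Let $\phi\in C_c^1(\R)$ be supported in $(S-2,S)$, with $|\phi|\le1$. Define
\[
\phi_n(s)=\int_0^sr^n\phi'(r)\,dr,\qquad\Lambda_n(t)=\E\phi_n'(L(t)),\qquad D_n=\sup_{t_n\le t\le\tau}|\Lambda_n(t)|,
\]
and $P_S=\Pr\{L(\tau)>S-2\}$. Integration by parts gives $|\phi_n(s)|\le2S^n\one_{s>S-2}$ for $s\ge0$. Hence, using also \eqref{integrated},
\begin{equation}\label{prim}
|\E\phi_n(L(t))|\le2S^nP_S,\qquad\Big|\int_0^t\Lambda_n(r)\,dr\Big|\le2m(\tau)S^nP_S,\qquad t\le\tau .
\end{equation}
Since $s\phi_n'(s)=\phi_{n+1}'(s)$, formula \eqref{ibp} gives, for $t\in[t_n,\tau]$,
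\[
t\,|\Lambda_n(t)|\le CS^nP_S+\Big|\int_0^t\Lambda_{n+1}(t-x)\,x\pi(x)\,dx\Big| .
\]
The integral over $(0,\eps_n)$ is at most $m(\eps)D_{n+1}$ in absolute value. On $[\eps_n,\tau]$, the supremum and the variation of $x\pi(x)$ are at most $2\tau\pi(\eps_n)$. By monotonicity and \eqref{mbound}, $\pi(\eps_n)\le2m(\tau)\eps_n^{-2}$. Integrating by parts and using \eqref{prim}, we bound the integral over $[\eps_n,t]$ by $C\eps_n^{-2}S^{n+1}P_S$. Therefore
\[
D_n\le C(n+1)^4\eps^{-2}S^{n+1}P_S+\frac{D_{n+1}}{2S}.
\]
We also have $D_n\le S^n\sup|\phi'|$, so $(2S)^{-n}D_n\to0$. Iteration yields
\[
\sup_{t_0\le t\le\tau}|\E\phi'(L(t))|=D_0\le CS\eps^{-2}P_S\sum_{n\ge0}(n+1)^42^{-n}\le CSe^{2C_0S}P_S .
\]
A smooth partition of unity subordinate to the intervals $(S-2,S)$ now gives
\[
\sup_{t_0\le t\le\tau}V_\omega(t)\le C\sum_{S\ge1}S\,e^{(\omega+2C_0)S}P_S .
\]
The series converges because $L(\tau)$ has exponential moments of all orders.

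By Lemma \ref{lemBV}, $\|A\T_t\|$ is locally bounded on $(0,\infty)$. The function $A\T_tu$ is continuous for $u$ in the dense set $\Dom(A)$. Hence it is continuous on $(0,\infty)$ for every $u$, and Lemma \ref{lemmild} applies.
\end{proof}

\subsection{Optimality of the threshold}

\begin{te}\label{sharplog}
Let $\psi:(0,\infty)\to(0,\infty)$ be non-decreasing and concave, and suppose that $\psi(\lambda)$ is not $O(\lambda/\log\lambda)$ as $\lambda\to\infty$. There is an unbounded Bernstein function $f\le\psi$, with $a=b=0$ and a completely monotone L\'evy density, such that for no $t>0$ does $L(t)$ have a square integrable density. Consequently, for the translation group on $L^2(\R)$ and $u(x)=e^{-x}\one_{x>0}$, we have $\T_tu\notin\Dom(A)$ for every $t>0$.
\end{te}

\begin{proof}
We choose a decreasing sequence $x_k\le2^{-k}$ inductively. Put
\[
S_{k-1}=1+\sum_{j<k}a_j,\qquad d_k=\frac{kS_{k-1}}{\log(1/x_k)},\qquad a_k=\frac{d_k}{x_k}.
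\]
The assumption on $\psi$ allows us to choose $x_k$ with $d_k\le2^{-k}$ and $a_k\le2^{-k}\psi(1/x_k)$. Let
\[
f(\lambda)=\sum_{k\ge1}a_k\frac{\lambda x_k}{1+\lambda x_k}.
\]
The $k$-th term corresponds to exponential jumps of mean $x_k$ arriving at rate $a_k\ge1$. So $f$ is unbounded, $a=b=0$, and the L\'evy density is completely monotone. Since $\psi(\lambda)\ge\psi(1/x_k)(1\wedge\lambda x_k)$, we have $f\le\psi$.

Fix $t>0$ and let $k$ be large. Let $Y(s)$ be the sum of the components of $\sigma(s)$ with index at least $k$, and let $D=\sum_{j\ge k}d_j\ge d_k$. Then $Y(s)$ has mean $sD$ and variance at most $2sDx_k$. Put $s_\pm=(t\pm x_k^{1/3})/D$. By Chebyshev's inequality,
\[
\Pr\{Y(s_-)<t<Y(s_+)\}\ge1-8t\,x_k^{1/3}\ge1/2 .
\]
Independently, the first $k-1$ components have no jump up to time $s_+$ with probability at least $\exp(-2tS_{k-1}/d_k)=x_k^{2t/k}$. Thus
\[
l_t[s_-,s_+]\ge\tfrac12x_k^{2t/k},\qquad s_+-s_-\le2x_k^{1/3}\log(1/x_k).
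\]
A square integrable density would give $l_t[s_-,s_+]\le C\sqrt{s_+-s_-}$, which is false for large $k$. Finally $\widehat u(\xi)=(1-i\xi)^{-1}$, so $\T_tu\in H^1(\R)$ if and only if $\widehat l_t\in L^2(\R)$.
\end{proof}

\section{Example: tempered, truncated and mixed stable subordinators}

Let $0<\alpha<1$, $a=b=0$ and
\[
\bar\nu(dx)=h(x)\,x^{-1-\alpha}\,dx,
\]
where $h\ge0$ is bounded and measurable and $\bar\nu$ is infinite. Then $\nu(x)\le Cx^{-\alpha}$ and $f(\lambda)\le C\lambda^\alpha$.

For a bounded analytic semigroup, Corollary \ref{analytic} gives a classical solution for every datum, with $\|A\T_t\|\le Ct^{-\alpha}$, however irregular $h$ is. For an arbitrary semigroup, Theorem \ref{th32} gives a strong solution for every datum if $\alpha<2/3$. If $\alpha\ge2/3$, it does so when $\|T_ru-u\|=O(r^\theta)$ for some $\theta>3-2/\alpha$.

If $h$ is non-increasing, Theorem \ref{thlog} gives a classical solution for every $\alpha$, every semigroup and every datum. This covers the truncated stable subordinator of \cite[Example 2.5]{chen} and the tempered stable subordinator of \cite[Section 6]{toaldo}. In the latter case $f(\lambda)=(\lambda+\vartheta)^\alpha-\vartheta^\alpha$, and for bounded analytic semigroups \eqref{anbound} gives
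\[
\|A\T_t\|\le C\min\{t^{-\alpha},\,\vartheta^{\alpha-1}t^{-1}\},\qquad t>0 .
\]

Finally, the derivative of uniformly distributed order corresponds to
\[
f(\lambda)=\int_0^1\lambda^\alpha\,d\alpha=\frac{\lambda-1}{\log\lambda}.
\]
It is covered by Theorem \ref{thlog} and lies exactly at the threshold of Theorem \ref{sharplog}.

\end{document}
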